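\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\IA}{\operatorname{IA}}
\newcommand{\IN}{\operatorname{IN}}
\newcommand{\CST}{\operatorname{CST}}
\newcommand{\NBC}{\mathrm{NBC}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\im}{\operatorname{im}}

\title{Spanning tree models and torsion in chromatic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

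\begin{document}

\begin{abstract}
Banerjee, Chakraborty, Das and Paul reduced the chromatic complex of a graph over $\A_m=\Z[x]/\langle x^m\rangle$ to a complex indexed by spanning trees. We construct a spanning tree model over every commutative algebra $A$. It is natural in $A$, its differential is explicit, and its size cannot be lowered in general. We give two applications. First, the top chromatic homology of a $2$-connected graph is a sum of copies of the module of K\"ahler differentials of $A$, and a connected graph with $v$ vertices and $b$ blocks has homological span $v-b$ over every nontrivial pointed graded algebra. Second, we determine the homological degrees that carry torsion over $\A_m$, apart from degree one for bipartite graphs, and show that each of them contains a direct summand $\Z_m$. For a connected graph with more than one cycle, these include all degrees from $2$ to $v-b-1$.
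\end{abstract}

\maketitle

\section{Introduction}

The chromatic polynomial $P(G,\lambda)$ counts the proper colorings of a graph $G$ with $\lambda$ colors. Let $G=(V,E)$ be connected and simple, and order its edges. A \emph{broken circuit} is a cycle with its least edge removed, and a set of edges is \emph{NBC} if it contains no broken circuit. Tutte's expansion
\[
P(G,\lambda)=\sum_T(-1)^{|\IN(T)|}\,\lambda(\lambda-1)^{|\IA(T)|}
\]
runs over the NBC spanning trees $T$. Here $\IA(T)$ and $\IN(T)$ are the sets of internally active and internally inactive edges of $T$.

Helme-Guizon and Rong \cite{HR1,HR2} associated to $G$ and a commutative graded algebra $A$ a cochain complex $C^A(G)$ with graded Euler characteristic $P(G,q\dim A)$. Its homology $H^A(G)$ is called chromatic homology. The most studied coefficients are the algebras $\A_m=\Z[x]/\langle x^m\rangle$. Over $\A_2$ the homology is determined by the chromatic polynomial, and all torsion has order two \cite{LS}. Over $\A_3$ torsion of every order already occurs \cite{PPS}.

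Spanning tree models first appeared in Khovanov homology \cite{CK,We}. For chromatic homology, Chandler and Sazdanovi\'c \cite{CS} showed that $C^A(G)$ can be replaced by its quotient $C^A_{\NBC}(G)$, in which only NBC sets appear. For $A=\A_m$, Banerjee, Chakraborty, Das and Paul \cite{BCDP} went on to a complex indexed by NBC spanning trees, using a Morse matching on the monomial basis. Our main theorem removes every restriction on the algebra. The model turns out to be a subcomplex of $C^A_{\NBC}(G)$.

Let $A$ be a commutative algebra over a commutative ring $k$. For an edge $e$, let $I_e\subseteq A^{\otimes V}$ be the kernel of the map that multiplies the factors at the two ends of $e$. For an NBC spanning tree $T$, put
\[
J_T=\Big(\prod_{f\in\IA(T)}I_f\Big)\cdot A^{\otimes\pi_0(\IN(T))}.
\]

\begin{theorem}[Spanning tree model over a commutative algebra]\label{main}
The ideals $J_T$, placed in degree $|\IN(T)|$, form a subcomplex $\CST^A(G)$ of $C^A_{\NBC}(G)$. The maps
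\[
C^A(G)\longrightarrow C^A_{\NBC}(G)\longleftarrow \CST^A(G)
\]
are $A^{\otimes V}$-linear and natural in $A$. They are chain homotopy equivalences of complexes of $A$-modules, where $A$ acts through any chosen vertex. For this action, $J_T\cong A\otimes(A/k1)^{\otimes|\IA(T)|}$.
\end{theorem}

No grading, flatness or finiteness is assumed. Over $\A_m$ the complex has $m(m-1)^{|\IA(T)|}$ generators for each tree, as in \cite{BCDP}. Theorem~\ref{differential} describes the differential, and Corollary~\ref{optimal} shows that no smaller free model exists for all algebras of rank $m$.

The model of \cite{BCDP} was used there to prove that the homological span over $\A_m$ is $v-b$, as conjectured by Sazdanovic and Scofield \cite{SS}. We obtain the span for general algebras, and we compute the top group. Let $\Omega_A$ be the module of K\"ahler differentials of $A$ over $k$. Let $\beta(G)$ be Crapo's invariant, the number of NBC spanning trees with exactly one internally active edge.

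\begin{theorem}\label{span}
Let $G$ be a connected graph with $v\ge2$ vertices and $b$ blocks.
\begin{enumerate}[\rm(a)]
\item $H_i^A(G)=0$ for $i>v-b-1$.
\item If $G$ is $2$-connected, then $H^A_{v-2}(G)\cong\Omega_A^{\oplus\beta(G)}$, and all vertices give the same action of $A$ on this group.
\item Suppose that $A$ is a finitely generated $k$-algebra. If $\Omega_A\ne0$, then $H^A_{v-b-1}(G)\ne0$. If $\Omega_A=0$, then $H_i^A(G)=0$ for all $i>0$.
\item Suppose that $k=\Z$ and $A=\bigoplus_{j\ge0}A_j\neq\Z$ is graded, with $A_0=\Z$ and each $A_j$ free of finite rank. Then the homological span of $H^A(G)$ is $v-b$.
\end{enumerate}
\end{theorem}

For a cycle, part (b) is due to Przytycki \cite{Pr}. The invariant $\beta$ plays a similar role in the sheaf homology of arrangements computed by Everitt and Turner \cite{ET}.

Our second application concerns torsion. Helme-Guizon, Przytycki and Rong \cite{HPR} conjectured that a simple graph with a cycle has torsion of order dividing $m$ over $\A_m$. This was proved in \cite{BCDP} by constructing a class of order $m$ in the top degree of a $2$-connected graph. We decide the question degree by degree.

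\begin{theorem}\label{torsion}
Let $m\ge2$, let $G$ be a connected graph with $v$ vertices and $b$ blocks, and let $i$ be an integer. If $i=1$, assume that $G$ is not bipartite. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $H_i^{\A_m}(G)$ has nonzero torsion.
\item $H_i^{\A_m}(G)$ has a direct summand $\Z_m$.
\item $1\le i\le v-b-1$, and if $G$ has exactly one cycle, then its length has the parity of $i$.
\end{enumerate}
\end{theorem}

In particular, the answer does not depend on $m$. In the excluded case it does, so the exception is necessary (Remark~\ref{bipartite}). Gaps in the torsion were studied for $m=2$ in \cite[Section 6]{SS}, where they were ruled out for a class of outerplanar graphs. The proof of Theorem~\ref{torsion} produces explicit classes, and so it also gives quantum gradings.

\begin{corollary}\label{cycles}
Suppose that $G$ has $v$ vertices and contains an induced cycle of length $\ell$. If $1\le i\le\ell-2$ and $i\equiv\ell\pmod2$, then $H^{\A_m}_{i,j}(G)$ has a direct summand $\Z_m$ for
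\[
j=(m-1)(v-i)-(m-2)\tfrac{\ell-i}{2}.
\]
\end{corollary}

For $i=1$ these are the gradings singled out by Pabiniak, Przytycki and Sazdanovi\'c \cite[Section 2.4]{PPS}. Torsion was found there for $m=2$ in \cite{HPR}, and for $m=\ell=3$ in \cite{PPS}.

Section 2 collects background material. In Section 3 we construct the model, prove Theorem~\ref{main} and describe the differential. Section 4 contains the proofs of Theorems~\ref{span} and~\ref{torsion}.

\section*{Notation and conventions}

\begin{itemize}
\item Graphs are finite and simple. A block is a bridge or a maximal $2$-connected subgraph. A set $S\subseteq E$ is identified with a spanning subgraph, and $\pi_0(S)$ is its set of components. We write $E_{\le e}$ for the set of edges that are at most $e$.
\item Algebras are commutative and unital, and $\otimes=\otimes_k$. We put $A'=A/k1$ and $R=A^{\otimes V}$. For $a\in A$ and a vertex $u$, the element $a_u\in R$ has $a$ at $u$ and $1$ elsewhere.
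\item $I$ is the kernel of the multiplication $A\otimes A\to A$, so that $\Omega_A=I/I^2$.
\item As in \cite{BCDP}, gradings are written as subscripts although differentials raise the degree. We omit the superscript $A$ when the algebra is clear.
\item The homological span is $i_{\max}-i_{\min}+1$, where $i_{\min}$ and $i_{\max}$ are the extreme degrees with nonzero homology.
\end{itemize}

\section{Background}

\subsection{The chromatic complex}
For $S\subseteq E$, let $A_S=R/\sum_{e\in S}I_e=A^{\otimes\pi_0(S)}$. Let $[S]$ be the exterior product of the edges of $S$ in increasing order. Following \cite{HR2,BS}, the chromatic complex is
\[
C_i(G)=\bigoplus_{|S|=i}A_S\,[S],\qquad d(c\,[S])=\sum_{e\notin S}c\;e\wedge[S],
\]
where $c$ on the right is reduced modulo $I_e$. It is a complex of $R$-modules. Up to $R$-linear isomorphism it does not depend on the order of the edges. If $A$ is graded, then $d$ preserves the induced quantum grading $j$.

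If $G=G_1\cup G_2$, where $G_1$ and $G_2$ share a set $W$ of vertices and no edges, then the definition gives
\begin{equation}\label{glue}
C(G)\cong C(G_1)\otimes_{A^{\otimes W}}C(G_2).
\end{equation}

We use two standard facts. A complex is contractible if it has a finite filtration that splits in each degree and has contractible quotients. A degreewise split injection or surjection is a homotopy equivalence if its cokernel or kernel, respectively, is contractible.

\subsection{Broken circuits and activities}
The sets that contain a broken circuit span a subcomplex of $C(G)$, and $C_{\NBC}(G)$ is the quotient by it. The next lemma is the reduction of Chandler and Sazdanovi\'c \cite{CS}. We include a proof, since we make no assumption on $A$.

\begin{lemma}\label{nbc}
The projection $C(G)\to C_{\NBC}(G)$ is a homotopy equivalence of complexes of $R$-modules.
\end{lemma}

\begin{proof}
If $S$ contains a broken circuit, let $e(S)$ be the largest edge $e$ whose ends are joined by a path of edges of $S$ larger than $e$. Adding edges cannot decrease $e(S)$, so this function filters the kernel. The condition $e(S)=e$ involves only the edges of $S$ larger than $e$, and it implies $A_{S\cup e}=A_{S\setminus e}$. The interior product $\iota_e$ is therefore defined and $R$-linear on the corresponding quotient of the filtration, and there $d\iota_e+\iota_ed=1$.
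\end{proof}

An edge $f$ of a spanning tree $T$ is \emph{internally active} if it is the least edge of $G$ joining the two components of $T\setminus f$. Otherwise it is \emph{internally inactive}. Crapo \cite{Cr} proved that $\beta(G)>0$ if $G$ is $2$-connected.

\subsection{Ears and Hochschild cocycles}\label{ears}
An \emph{ear} of a subgraph $K_0$ is a path $P=p_0p_1\cdots p_{s+1}$, with $s\ge1$, whose ends are distinct vertices of $K_0$ and whose interior vertices lie outside $K_0$. If $G$ and $K_0$ are $2$-connected and $K_0$ misses a vertex of $G$, then $K_0$ has an ear $P$, and $K_0\cup P$ is $2$-connected.

Suppose that $P$ is a shortest ear and $s\ge2$. Then
\begin{equation}\label{shortest}
\text{every edge of $G$ between $\{p_1,\dots,p_s\}$ and $V(K_0)\cup\{p_1,\dots,p_s\}$ belongs to $P$,}
\end{equation}
since any other such edge would produce a shorter ear.

The bar resolution of $A$ has terms $B_t=A\otimes A^{\otimes t}\otimes A$ and differential $b'=\sum_{h=0}^t(-1)^hd_h$, where $d_h$ multiplies two adjacent factors \cite{Lo}. A Hochschild $t$-cocycle is a bimodule map on $B_t$ that vanishes on $b'(B_{t+1})$.

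Let $A=\A_m$ and $\bar A=A/mA$. The derivation $\partial=d/dx\colon A\to\bar A$ is a $1$-cocycle. The square-zero extension $\Z[x]/\langle x^{2m}\rangle\to A$ gives a $2$-cocycle $\gamma$. For $0\le a,a'<m$, its value $\gamma(x^a,x^{a'})$ is $x^{a+a'-m}$ if $a+a'\ge m$, and $0$ otherwise. Taking cup products, we obtain cocycles $\varphi_{2h}=\gamma^{\cup h}$ and $\varphi_{2h+1}=\gamma^{\cup h}\cup\partial$ with values in $\bar A$. They satisfy
\begin{equation}\label{phi}
\varphi_t\big(1\otimes\underbrace{x\otimes x^{m-1}\otimes x\otimes x^{m-1}\otimes\cdots}_{t\text{ factors}}\otimes1\big)=1 .
\end{equation}

\section{Spanning tree model over a commutative algebra}

In this section $G$ is connected and $A$ is arbitrary. As in \cite{BCDP}, we cut $C_{\NBC}(G)$ into intervals, each of which is the chromatic complex of a tree. The new point is that the homology groups of these intervals fit together into a subcomplex.

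\subsection{Intervals of NBC sets}
For $S\subseteq E$, let $L(S)$ be the set of edges $e$ that lie on no cycle of $S\cup E_{\le e}$. The following facts belong to the theory of matroid activities \cite{Bj,LV}.

\begin{lemma}\label{intervals}
\begin{enumerate}[\rm(a)]
\item If $S\subseteq S'$, then $L(S')\subseteq L(S)$.
\item If $e\in L(S)$, then $L(S\cup e)=L(S\setminus e)$.
\item If $S$ is NBC, then $T=S\cup L(S)$ is an NBC spanning tree, and $\IA(T)=L(S)$.
\item The intervals $[\IN(T),T]$, for $T$ an NBC spanning tree, partition the NBC sets. For $S\in[\IN(T),T]$ we have $L(S)=\IA(T)$ and $S\setminus L(S)=\IN(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear. For (b), suppose that $f\in L(S\setminus e)$ but $f\notin L(S\cup e)$. Then $e>f$, and some cycle in $S\cup e\cup E_{\le f}$ passes through $e$. This cycle lies in $S\cup E_{\le e}$, contrary to $e\in L(S)$.

For (c), add the edges of $L(S)$ to $S$ one at a time. By (b), the set $L$ does not change. Adding $e\in L(S)$ creates no broken circuit, since the corresponding cycle would contain $e$ and lie in $S\cup E_{\le e}$. So $T$ is an NBC forest with $L(T)=L(S)\subseteq T$. If $T$ were disconnected, the least edge joining two of its components would lie in $L(T)\setminus T$. Thus $T$ is a spanning tree, and for a spanning tree $L(T)=\IA(T)$ by definition.

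By (c), every NBC set lies in some interval. If $S\in[\IN(T),T]$, then $L(S)=L(T)$ by (b), so $T=S\cup L(S)$ is determined by $S$. This proves (d).
\end{proof}

In particular, an NBC set $S$ has the form $\IN(T)$ if and only if $S\cap L(S)=\emptyset$. This gives a short proof of an exchange property used in \cite{BCDP}.

\begin{lemma}\label{exchange}
Let $T$ be an NBC spanning tree, and let $e\notin T$ be such that $\IN(T)\cup e$ is NBC. There is a unique NBC spanning tree $\psi_e(T)$ with $\IN(\psi_e(T))=\IN(T)\cup e$. Moreover, $\IA(\psi_e(T))=\IA(T)\setminus f$ for some $f\in\IA(T)$.
\end{lemma}

\begin{proof}
The set $L(\IN(T)\cup e)$ lies in $L(\IN(T))=\IA(T)$, so it is disjoint from $\IN(T)\cup e$. The last assertion follows by counting edges.
\end{proof}

\subsection{The chromatic complex of a tree}
Let $\tau$ be a tree with $n$ edges and root $r$. Each edge $f$ has an upper end $f^-$, nearer to the root, and a lower end $f^+$. Define
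\[
\iota\colon A\otimes A'^{\otimes n}\to A^{\otimes V(\tau)},\qquad
a\otimes\bigotimes_f a^f\longmapsto a_r\prod_f\big(a^f_{f^+}-a^f_{f^-}\big).
\]
Let $\pr\colon A^{\otimes V(\tau)}\to A\otimes A'^{\otimes n}$ reduce every factor other than the root modulo $k1$. The next lemma refines the computation for trees in \cite{HR2}.

\begin{lemma}\label{tree}
As a complex of $A$-modules through $r$, the complex $C(\tau)$ is the direct sum of the ideal $\prod_fI_f$ in degree $0$ and a contractible complex. The map $\iota$ is an isomorphism onto this ideal, with inverse $\pr$.
\end{lemma}

\begin{proof}
The complex of one edge is $A\otimes A\to A$. As a complex of left $A$-modules, it is the sum of the isomorphism $A\otimes1\to A$ and the kernel $I$. The kernel is identified with $A\otimes A'$ by $a\otimes a'\mapsto a\otimes a'-aa'\otimes1$.

If $w\ne r$ is a leaf of $\tau$, then \eqref{glue} shows that $C(\tau)$ is the sum of $C(\tau-w)\otimes A'$ and a contractible complex. By induction, $\iota$ is an isomorphism onto a summand with contractible complement. Its image is therefore $H_0(\tau)=\bigcap_fI_f$. It is also contained in $\prod_fI_f\subseteq\bigcap_fI_f$, so the three modules coincide.

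Finally, expand the product that defines $\iota$. Every term that uses some $f^-$ has a $1$ at the lower end of a lowest such edge, and is killed by $\pr$. Hence $\pr\circ\iota$ is the identity.
\end{proof}

\subsection{The spanning tree complex}
We set $\CST(G)=\bigoplus_TJ_T\,[\IN(T)]\subseteq C_{\NBC}(G)$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $c\in J_T$, and consider the term of $d(c\,[\IN(T)])$ that corresponds to an edge $e$. It vanishes if $e\in\IA(T)$, because then $c\in I_eA_{\IN(T)}$. It also vanishes if $\IN(T)\cup e$ is not NBC. In the remaining case, Lemma~\ref{exchange} shows that
\begin{equation}\label{minimal}
\text{the image of $J_T$ in $A_{\IN(T)\cup e}$ is }\ I_f\cdot J_{\psi_e(T)},\quad\text{where }\{f\}=\IA(T)\setminus\IA(\psi_e(T)).
\end{equation}
So $\CST(G)$ is a subcomplex. Linearity over $R$ and naturality in $A$ are clear.

By Lemma~\ref{intervals}, the set $S\setminus L(S)$ grows with $S$ and determines the interval containing $S$. Hence the number $|S\setminus L(S)|$ filters $C_{\NBC}(G)$, and it increases whenever the differential leaves an interval. The $p$-th quotient of this filtration is the direct sum of the complexes $C(T/\IN(T))$ over all $T$ with $|\IN(T)|=p$, shifted up by $p$. The corresponding quotient of $\CST(G)$ is $\bigoplus_T J_T$.

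Fix a vertex $r$, and apply Lemma~\ref{tree} to each tree $T/\IN(T)$, rooted at the component of $r$. This gives the description of $J_T$. It also shows that $\CST(G)\to C_{\NBC}(G)$ splits in each degree, and that its cokernel has a degreewise split filtration with contractible quotients. Together with Lemma~\ref{nbc}, this proves the theorem.
\end{proof}

\subsection{Combinatorial form of the differential}
Fix a root $r$. By Lemma~\ref{tree}, $J_T$ is spanned by the elements $\iota(\mathbf a)$, where $\mathbf a$ labels each component of $\IN(T)$ by an element of $A$. We write $\mathbf a\,T$ for this generator.

Let $Z$ be a component at distance $h(Z)$ from the root in $T/\IN(T)$, and let $1\le q\le h(Z)$. Take the first $q$ components on the path from $Z$ to the root, and move each of their labels one step towards the root. This leaves $1$ on $Z$, and two labels meet and are multiplied on the $(q+1)$-st component. Call the result $\sigma_{Z,q}\mathbf a$. Let $\xi(T,e)$ be the number of edges of $\IN(T)$ smaller than $e$.

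\begin{theorem}\label{differential}
The differential of $\CST(G)$ is
\[
d(\mathbf a\,T)=\sum_e(-1)^{\xi(T,e)}\,\pr\mu_e\Big(\mathbf a+\sum_{Z\in\{Z_e,Z_e'\}}\ \sum_{q=1}^{h(Z)}(-1)^q\sigma_{Z,q}\mathbf a\Big)\,\psi_e(T).
\]
The sum is over the edges $e\notin T$ such that $\IN(T)\cup e$ is NBC. Here $Z_e$ and $Z'_e$ are the components joined by $e$, and $\mu_e$ multiplies their labels.
\end{theorem}

\begin{proof}
By Lemma~\ref{tree}, the coefficient of $\psi_e(T)$ is $(-1)^{\xi(T,e)}\pr\mu_e\iota(\mathbf a)$. We have $\iota(\mathbf a)=\sum_{X\subseteq\IA(T)}(-1)^{|X|}\mathbf a_X$, where $\mathbf a_X$ is obtained by moving the label of $f^+$ to $f^-$ for all $f\in X$ simultaneously.

Call $f\in X$ lowest if no edge of $X$ has upper end $f^+$. In that case $f^+$ has label $1$ in $\mathbf a_X$. So $\pr\mu_e\mathbf a_X=0$ unless $f^+\in\{Z_e,Z_e'\}$ for each lowest edge $f$. If $X$ has two such edges, then the merged component has label $1$ and is not the root, and the term again vanishes. Thus $X$ is empty or is a path running upwards from $Z_e$ or from $Z_e'$.
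\end{proof}

For $A=\A_m$ these terms correspond to the alternating paths counted in \cite{BCDP}.

\begin{corollary}\label{optimal}
Let $k$ be a field and $A=k\oplus W$, with $W^2=0$ and $\dim W=m-1$. Every complex of free $A$-modules that is homotopy equivalent to $C^A(G)$ has, in each degree, at least the rank of $\CST^A(G)$.
\end{corollary}

\begin{proof}
Choose all labels other than the root label in $W$. Each term in Theorem~\ref{differential} then contains a product of two elements of $W$, or has its root label in $W$. So $k\otimes_A\CST(G)$ has zero differential, and the rank of $\CST_i(G)$ equals $\dim H_i(k\otimes_AC(G))$.
\end{proof}

\subsection{Computations}
\begin{example}
Let $G$ be a cycle with consecutive edges $e_1<\dots<e_\ell$, rooted at the common vertex of $e_\ell$ and $e_1$. For $1\le n\le\ell-1$, the tree that omits $e_{n+1}$ has active edges $e_1,\dots,e_n$. It contributes $A\otimes A'^{\otimes n}$ in degree $\ell-1-n$. For $n\ge2$, Theorem~\ref{differential} gives
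\[
\pm d(a_0\otimes\cdots\otimes a_n)=\sum_{h=0}^{n-1}(-1)^ha_0\otimes\cdots\otimes a_ha_{h+1}\otimes\cdots\otimes a_n+(-1)^na_na_0\otimes a_1\otimes\cdots\otimes a_{n-1}.
\]
Thus $\CST(G)$ is a truncation of the normalized Hochschild complex of $A$, in agreement with \cite{Pr}.
\end{example}

\section{Applications of the spanning tree model}

\subsection{Homological span and the top homology group}

\begin{proof}[Proof of Theorem~\ref{span}]
(a) Let $e$ be the least edge of a block. It is the least edge of every cycle through it, so $e\in L(S)$ for every NBC set $S$. Thus $|\IA(T)|\ge b$ for every NBC spanning tree $T$, and $\CST(G)$ vanishes above degree $v-b-1$.

(b) Let $e_1$ be the least edge of $G$. The trees in degree $v-2$ are the $\beta(G)$ trees with $\IA(T)=\{e_1\}$. For each of them, $A_{\IN(T)}=A\otimes A$ and $J_T=I$. By \eqref{minimal}, the image of $d$ lies in $\bigoplus_TI^2$. We show that it contains each summand $I^2$.

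Fix such a tree $T$. Let $g=\min\IN(T)$ and $S=\IN(T)\setminus g$. For $e\in S$ we have $S\cup E_{\le e}=\IN(T)\cup E_{\le e}$, so $e\notin L(S)$. Hence $S=\IN(T_0)$ for a tree $T_0$. Since $g\notin L(S)$, we have $g\notin T_0$ and $T=\psi_g(T_0)$. The tree $T_0/S$ is a path with two edges $e_1$ and $f$.

Suppose that an edge $e\ne g$ joins the same two components of $S$ as $g$. The cycle in $S\cup\{e,g\}$ has least edge $e$ or $g$. It cannot be $e$, because $S\cup g$ is NBC. So it is $g$, and $S\cup e$ is not NBC. Applying this to $e_1$ and $f$, we see that $g$ joins the two ends of the path $T_0/S$. It is also the only edge $e$ joining them for which $S\cup e$ is NBC.

An edge that joins the same components as $e_1$ or $f$ kills $J_{T_0}$. Therefore $d$ maps $J_{T_0}$ into the single summand $J_T$. Both $e_1$ and $f$ join the two components of $\IN(T)$, so the image is $I^2$. Thus $H_{v-2}(G)\cong\bigoplus_TI/I^2$. This isomorphism is $R$-linear, and $a_u-a_w$ acts as zero on $I/I^2$ for all vertices $u$ and $w$.

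(c) We first show, for every $A$, that $H_{v-b-1}(G)$ surjects onto $\Omega_A^{\otimes_Ab}$. The surjection will be $R$-linear, with all vertices acting in the same way on the target. For a bridge this is the map $I\to I/I^2$, and for a $2$-connected graph it follows from (b).

Otherwise $G=G_1\cup B$, where the block $B$ meets $G_1$ in one vertex. By \eqref{glue} and Theorem~\ref{main}, $C(G)$ is connected to $\CST(G_1)\otimes_A\CST(B)$ by $R$-linear quasi-isomorphisms. The top homology of this tensor product is the tensor product of the top homology groups, by right exactness. The claim follows by induction on $b$.

Now let $A$ be finitely generated. If $\Omega_A\ne0$, then $\Omega_A$ surjects onto a residue field of $A$, and so does $\Omega_A^{\otimes_Ab}$.

If $\Omega_A=0$, then the finitely generated ideal $I=I^2$ is generated by an idempotent, and so is each $I_e$. Hence $R=\prod_{X\subseteq E}R_X$, where $I_e$ vanishes on $R_X$ for $e\in X$ and is the unit ideal otherwise. The part of $C(G)$ over $R_X$ is the exterior algebra on $X$, with differential given by multiplication by $\sum_{e\in X}e$. It is contractible unless $X=\emptyset$, in which case it is concentrated in degree $0$.

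(d) Let $A_+$ be the ideal of elements of positive degree. Then $\Omega_A$ surjects onto $A_+/A_+^2$, which has a direct summand $\Z$. By the claim in (c), $H_{v-b-1}(G)\ne0$.

It remains to see that $H_0(G)\ne0$. If $A$ has finite rank and $a\ne0$ is homogeneous of top degree, then $a^{\otimes V}$ is a nonzero cocycle. Otherwise, choose $v$ nonzero homogeneous elements of distinct degrees. The antisymmetrization of their tensor product is a nonzero cocycle.
\end{proof}

For example, $\Omega_{\A_m}\cong\Z^{m-1}\oplus\Z_m$ and $\beta(K_{3,3})=5$, so $H_4^{\A_m}(K_{3,3})\cong\Z^{5(m-1)}\oplus\Z_m^5$.

\subsection{Torsion over $\A_m$}
From now on $A=\A_m$ and $k=\Z$. We write $\bar C(G)=C(G)/mC(G)$ and $\bar H(G)$ for its homology. This is the chromatic complex of the $\Z_m$-algebra $\bar A$, so Theorem~\ref{span} applies to it.

Call a cocycle $\omega\in C_i(G)$ \emph{full} if its class in $\bar H_i(G)$ has order $m$. Since $\Z_m$ is self-injective, there is then an additive map $\mu\colon\bar C_i(G)/\im d\to\Z_m$ with $\mu(\omega)=1$. If in addition $m\omega$ is a coboundary, then $\omega$ generates a direct summand $\Z_m$ of $H_i(G)$. Let $\T(G)$ be the set of degrees that contain such a cocycle.

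We will also use that an additive map $\mu$ from an $\bar A$-module to $\Z_m$ determines an $\bar A$-linear map to $\bar A$, namely
\begin{equation}\label{hat}
\hat\mu(z)=\sum_{h=0}^{m-1}\mu(x^hz)\,x^{m-1-h}.
\end{equation}

The proof of Theorem~\ref{torsion} has three steps. We first write down $m$-torsion cocycles on an arbitrary graph. We then show that fullness is preserved when an ear is added in a suitable way. Finally we choose the ears so as to reach a prescribed degree.

\subsubsection{Cocycles attached to markings}
The model is a triangle with vertices $r,u,w$. The cochain $(x_w-x_r)\sum_{h=0}^{m-1}x_r^hx_u^{m-1-h}$ vanishes when $w$ is merged with $r$ or with $u$. Its coboundary is therefore $m\,x_wx_r^{m-1}[ru]$. In general, an independent set plays the role of $w$.

\begin{definition}
A \emph{marking} of $G$ is a pair $(U,F)$, where $U\subsetneq V$ is an independent set and $F=(f_1,\dots,f_n)$ is a forest in $G-U$ with an ordering of its edges. Let $\epsilon_h$ be the sum of the edges of $G$ whose ends are joined by a path in $\{f_1,\dots,f_h\}$. Let $\epsilon$ be the sum of all edges of $G-U$, and put $\eta=\epsilon_n\wedge\cdots\wedge\epsilon_1$.

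For $S\subseteq E(G-U)$, let $c_S\in A_S$ be the monomial with $x$ on each vertex of $U$ and $x^{m-1}$ on every other component. Replacing each $[S]$ by $c_S[S]$ in $\eta$ and in $\epsilon\wedge\eta$, we obtain
\[
\omega(U,F)\in C_n(G)\qquad\text{and}\qquad\omega^+(U,F)\in C_{n+1}(G),
\]
respectively.
\end{definition}

The elements $\eta$ are the flags familiar from the theory of arrangements \cite{SV}. We may replace $\epsilon_h$ by $\epsilon_h-\epsilon_{h-1}$ in $\eta$, where $\epsilon_0=0$. Hence every set that occurs in $\eta$ is a forest with the same components as $F$. Likewise $\epsilon\wedge\eta=(\epsilon-\epsilon_n)\wedge\eta$, and so
\begin{equation}\label{plus}
\omega^+(U,F)=\sum_f\omega\big(U,(F,f)\big),
\end{equation}
with one edge $f$ for each pair of adjacent components of $F$ in $G-U$.

\begin{lemma}\label{zeta}
Let $(U,F)$ be a marking and let $r\notin U$ be a vertex. There is a cochain $\zeta$ with
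\[
x_r^{m-1}\zeta=\omega(U,F)\qquad\text{and}\qquad d\zeta=m\,\omega^+(U,F).
\]
Both $\omega(U,F)$ and $\omega^+(U,F)$ are cocycles, and each has the form $x_r^{m-1}z$ with $dz\equiv0\pmod m$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_h\in A_F$ be the variables of the components of $F$ in $G-U$. The variable $x_r$ is one of them. Let $\Delta$ be the sum of all nonzero monomials of degree $(m-1)(h-1)$ in these variables. This is the class of the small diagonal of a power of $\mathbb{CP}^{m-1}$; compare the Kriz model \cite{Kr}. It has three properties.
\begin{itemize}
\item $y_i\Delta$ is the sum of all nonzero monomials of degree $(m-1)(h-1)+1$, so it is independent of $i$.
\item $y_i^{m-1}\Delta=(y_1\cdots y_h)^{m-1}$.
\item Identifying two of the variables turns $\Delta$ into $m$ times the top monomial in the remaining $h-1$ variables.
\end{itemize}
Put $\zeta=\Delta\prod_{w\in U}(x_w-x_r)\,\eta$. The second property gives $x_r^{m-1}\zeta=\omega(U,F)$.

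In $d\zeta$, the edges inside the components of $F$ contribute a multiple of $\epsilon_n\wedge\eta=0$. An edge at $w\in U$ has its other end outside $U$. It turns $x_w-x_r$ into some $y_i-x_r$, which annihilates $\Delta$. By the third property, the remaining edges contribute $m\,\omega^+(U,F)$.

Since $C(G)$ is torsion-free, $\omega^+(U,F)$ is a cocycle. So is $\omega(U,F)$, because $x_r\,\omega^+(U,F)=0$. The last assertion follows from \eqref{plus}.
\end{proof}

In particular, if some $\omega^+(U,F)$ is full, then its degree lies in $\T(G)$.

\begin{lemma}\label{restrict}
Let $(U,F)$ be a marking of a subgraph $K\subseteq G$ such that $U$ is independent in $G$. If $\omega(U,F)$ or $\omega^+(U,F)$ is full on $K$, then the corresponding cocycle on $G$ is full.
\end{lemma}

\begin{proof}
Set the edges outside $K$ equal to zero, and take the coefficient of $x^{m-1}$ at each vertex outside $K$. This defines a chain map $C(G)\to C(K)$ that sends the cocycle of $G$ to the cocycle of $K$.
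\end{proof}

\subsubsection{Adding an ear}
Let $K=K_0\cup P$, where $P=p_0\cdots p_{s+1}$ is an ear of $K_0$. In the next lemma we also allow a closed ear, with $p_0=p_{s+1}$ and $s\ge2$. When $P$ is considered on its own, its two ends are regarded as distinct.

Let $(U_0,F_0)$ be a marking of $K_0$, and let $0\le n\le s$, with $n<s$ if the ear is closed. Consider a marking $(U,F)$ of $K$ such that $U\cap V(K_0)=U_0$ and $F=(F_P,F_0)$, where $F_P$ consists of $n$ edges of $P$. In $P$, the forest $F_P$ has $t=s-n$ components that contain neither end. We call $(U,F)$ an \emph{$n$-extension} of $(U_0,F_0)$ if the first, third, fifth, \dots\ of these components, counted from $p_0$, are exactly the vertices of $U\setminus U_0$.

The \emph{standard} $n$-extension adds to $U_0$ the vertices $p_h$ with $h\le t$ odd, and takes for $F_P$ the last $n$ edges of $P$. It is defined if $p_{s+1}\notin U_0$ and either $t=0$ or $p_0\notin U_0$.

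\begin{lemma}\label{ear}
Let $\omega_0$ be $\omega(U_0,F_0)$ or $\omega^+(U_0,F_0)$, and let $q$ be its degree. Suppose that $\omega_0$ is full, and that
\begin{enumerate}[\rm(i)]
\item the variables $x_u$, for $u\in V(K_0)$, all act in the same way on $\bar H_q(K_0)$;
\item either $n\le1$, or $\bar H_i(K_0)=0$ for all $i>q$.
\end{enumerate}
Then for every $n$-extension $(U,F)$, the cocycle $\omega$ of the same type on $K$ is full. It has degree $q+n$.
\end{lemma}

\begin{proof}
Tensor products of complexes in this proof are over $\bar A\otimes\bar A$, acting through the ends of $P$. As in \eqref{glue}, we have $\bar C(K)=\bar C(K_0)\otimes\bar C(P)$. Let $D$ be the quotient of $\bar C(P)$ by the sets with more than $n$ edges. Since $n\le s$, the two ends of $P$ lie in different components of each remaining set. So $D$ is a complex of free $\bar A\otimes\bar A$-modules in degrees $0,\dots,n$. It is enough to show that the image of $\omega$ has order $m$ in the homology of $X=\bar C(K_0)\otimes D$.

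We first compute this image. The forest $F_P$ does not join the ends of any further edge of $K$, so $\epsilon_n\wedge\dots\wedge\epsilon_1=\pm[F_P]$. Any additional edge of $P$ gives zero in $X$. Modulo such edges, the remaining factors of $\eta$, and the factor $\epsilon$, are those of $K_0$. Hence $\omega$ maps to $\pm\omega_0\otimes\omega_P$, where
\[
\omega_P=(1\otimes x\otimes x^{m-1}\otimes x\otimes\cdots\otimes1)\,[F_P]\in D_n .
\]

Next we construct a functional on each factor. Choose an additive map $\mu\colon\bar H_q(K_0)\to\Z_m$ with $\mu(\omega_0)=1$, and let $\lambda=\hat\mu$ as in \eqref{hat}. By (i), $\lambda$ is linear over $\bar A\otimes\bar A$. We have $x_r\omega_0=0$ for $r\notin U_0$, so $\lambda(\omega_0)=x^{m-1}$.

On $P$ we use the comparison with the bar resolution from \cite{Pr}. Number the edges of $P$ by $0,\dots,s$ from $p_0$, and let $\|S\|$ be the sum of the numbers of the edges in $S$. If $|S|=n$, then $A_S=B_t$. Define
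\[
\Phi\colon D_n\to\bar A,\qquad\Phi(c\,[S])=(-1)^{\|S\|}\varphi_t(c).
\]
Let $|S|=n-1$, and let $e$ be an edge outside $S$ that is preceded by exactly $h$ other edges outside $S$. Adding $e$ applies the face map $d_h$ with the sign $(-1)^{\|e\|-h}$. Therefore
\[
\Phi\big(d(c\,[S])\big)=(-1)^{\|S\|}\varphi_t(b'c)=0.
\]
Moreover, $\Phi(\omega_P)=\pm1$ by \eqref{phi}.

Let $C'\subseteq\bar C(K_0)$ be the subcomplex that consists of all cochains of degree less than $q$ and the cocycles of degree $q$. Put $X'=C'\otimes D$. This is a subcomplex of $X$, because $D$ is free. The product of $\lambda$ and $\Phi$ is a chain map from $X'$ to $\bar A$, placed in degree $q+n$. It sends $\omega_0\otimes\omega_P$ to $\pm x^{m-1}$. So this cocycle has order $m$ in $H_{q+n}(X')$.

It remains to show that $H_{q+n}(X')\to H_{q+n}(X)$ is injective. The homology of $\bar C(K_0)/C'$ is $\bar H_i(K_0)$ in degrees $i>q$, and zero in the other degrees. The complex $X/X'=(\bar C(K_0)/C')\otimes D$ is filtered by direct sums of copies of $\bar C(K_0)/C'$, shifted up by $0,\dots,n$. Hence $X/X'$ has no homology in degrees at most $q$, and it is acyclic if $\bar H_i(K_0)=0$ for all $i>q$. In both cases of (ii) we get $H_{q+n-1}(X/X')=0$, as required.
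\end{proof}

\begin{lemma}\label{cycle}
Let $Z$ be a cycle of length $\ell$.
\begin{enumerate}[\rm(a)]
\item If $U\ne\emptyset$ is independent in $Z$ and $i=\ell-2|U|\ge1$, then some $\omega^+(U,F)$ is full of degree $i$.
\item For each vertex $r$ and each $0\le i\le\ell-2$, some $\omega(U,F)$ with $r\notin U$ is full of degree $i$.
\item For $i\ge1$, all the variables $x_u$ act in the same way on $\bar H_i(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $Z$ as a closed ear attached to a single vertex $r$. That vertex carries the full cocycle $\omega(\emptyset,\emptyset)=x^{m-1}$, and Lemma~\ref{ear} applies to it. The standard $i$-extension gives (b).

For (a), choose $r\notin U$, and let $F_P$ consist of all $i$ edges of $Z-U$. This is an $i$-extension, so $\omega(U,F_P)$ is full. It equals $\omega^+(U,F)$, where $F$ is $F_P$ without its last edge.

For (c), let $e=uw$ be an edge. Multiplication by $x_u-x_w$ kills all terms that contain $e$, so it factors through $\bar C(Z-e)$. By Lemma~\ref{tree}, this complex has no homology in positive degrees.
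\end{proof}

\begin{proof}[Proof of Corollary~\ref{cycles}]
Choose an independent set $U$ of $(\ell-i)/2$ vertices on the induced cycle. By Lemmas~\ref{cycle}(a) and~\ref{restrict}, some $\omega^+(U,F)$ is full on $G$, so $i\in\T(G)$. This cocycle has quantum grading $|U|+(m-1)(v-i-|U|)=j$.
\end{proof}

\begin{lemma}\label{top}
Let $K$ be $2$-connected and let $w$ be any vertex. Then some $\omega^+(\{w\},F)$ is full of degree $|V(K)|-2$.
\end{lemma}

\begin{proof}
Lemma~\ref{cycle}(a) proves this for a cycle through $w$. Add ears to the cycle until all vertices of $K$ are covered. Orient each ear so that $p_{s+1}\ne w$, and use the standard $s$-extension, which leaves $U=\{w\}$ unchanged. At each step the hypotheses of Lemma~\ref{ear} hold by Theorem~\ref{span}(a) and (b). Lemma~\ref{restrict} accounts for the remaining edges.
\end{proof}

\subsubsection{Reaching every degree}

\begin{proposition}\label{twoconnected}
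Let $G$ be $2$-connected with $v$ vertices.
\begin{enumerate}[\rm(a)]
\item If $G$ is not a cycle, then $\T(G)$ contains every $i$ with $2\le i\le v-2$.
\item For each vertex $r$ and each $0\le i\le v-2$, there is a marking with $r\notin U$ such that $\omega(U,F)$ or $\omega^+(U,F)$ is full of degree $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (a), choose $r$ arbitrarily. Let $Z$ be a shortest cycle through $r$. It is induced; let $\ell$ be its length. We construct the cocycles on subgraphs, and Lemma~\ref{restrict} transfers them to $G$.

\smallskip
\noindent\textbf{Case 1: $\ell\le i+2$.}
Let $K_0\supseteq Z$ be a largest $2$-connected induced subgraph with at most $i+2$ vertices, and put $q=|V(K_0)|-2$. If $q=i$, then Lemma~\ref{top}, with $w\ne r$, proves both statements.

Otherwise let $P$ be a shortest ear of $K_0$. The maximality of $K_0$ gives $q+s>i$. So $n=i-q$ satisfies $1\le n<s$, and \eqref{shortest} holds. Choose $w\in V(K_0)$ different from the ends of $P$. Lemma~\ref{top} gives a full cocycle $\omega^+(\{w\},F_0)$ on $K_0$. By Theorem~\ref{span} and Lemma~\ref{ear}, its standard $n$-extension $\omega^+(U,F)$ is full of degree $i$. The set $U$ is independent in $G$ by \eqref{shortest}. This proves (a).

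It also proves (b) if we can choose $w\ne r$. That is impossible only if $K_0$ is the triangle with vertices $r,p_0,p_{s+1}$. In that case $P$ and the edge $p_0p_{s+1}$ form an induced cycle that avoids $r$. Its length is $s+2\ge i+2$, so Lemma~\ref{cycle}(b) applies.

\smallskip
\noindent\textbf{Case 2: $\ell>i+2$.}
Statement (b) follows from Lemma~\ref{cycle}(b). If $\ell\equiv i\pmod2$, then (a) follows from Lemma~\ref{cycle}(a). So assume that $\ell\not\equiv i\pmod 2$ and $i\ge2$, and that $G$ is not a cycle. Then $Z$ misses a vertex, and we take a shortest ear $P$ of $Z$.

Deleting the ends of $P$ from $Z$ leaves at most two paths with $\ell-2$ vertices in total. These paths contain an independent set of size $\lfloor(\ell-1)/2\rfloor$. Since $i\ge2$, they contain an independent set $U_0$ of size $(\ell-i+1)/2$. By Lemma~\ref{cycle}(a), some $\omega^+(U_0,F_0)$ is full on $Z$, of degree $i-1\ge1$.

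By Lemmas~\ref{cycle}(c) and~\ref{ear}, its standard $1$-extension $\omega^+(U,F)$ is full of degree $i$. If $s=1$, then $U=U_0$. If $s\ge2$, then \eqref{shortest} holds. In both cases $U$ is independent in $G$.
\end{proof}

\begin{lemma}\label{blocks}
Let $G=G_1\cup B$, where $B$ is a bridge or is $2$-connected, and $B$ meets $G_1$ in one vertex $r$. If $i\in\T(G_1)$ and $0\le n\le|V(B)|-2$, then $i+n\in\T(G)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{twoconnected}(b) and Lemma~\ref{zeta}, there is $z\in C_n(B)$ such that $dz=mz'$ for some $z'$ and $x_r^{m-1}z$ is full. For a bridge we use $\omega(\emptyset,\emptyset)$ instead, which is full of degree $0$.

Choose $\mu\colon\bar C_n(B)/\im d\to\Z_m$ with $\mu(x_r^{m-1}z)=1$, and form $\hat\mu$ for the action through $r$. Then $\hat\mu(z)$ has constant term $1$, so it is a unit. Dividing by it gives an $\bar A$-linear map $\lambda\colon\bar C_n(B)\to\bar A$ with $\lambda d=0$ and $\lambda(z)=1$.

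Let $\omega_1\in C_i(G_1)$ be full, with $m\omega_1=d\zeta_1$. In $C(G)=C(G_1)\otimes_AC(B)$, put
\[
\omega=\omega_1\otimes z+(-1)^{i-1}\zeta_1\otimes z'.
\]
Then $m\omega=d(\zeta_1\otimes z)$, so $\omega$ is a cocycle. Extend $\lambda$ by zero to the other degrees. The chain map $1\otimes\lambda\colon\bar C(G)\to\bar C(G_1)$, of degree $-n$, sends $\omega$ to $\omega_1$. Hence $\omega$ is full.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torsion}]
Clearly (b) implies (a).

Assume (a). The group $H_0(G)$ is free, so $1\le i\le v-b-1$ by Theorem~\ref{span}(a). Suppose that $G$ has exactly one cycle $Z$, of length $\ell$. Removing leaves one at a time, as in the proof of Lemma~\ref{tree}, shows that $H_i(G)$ is a direct sum of copies of $H_i(Z)$. The latter group is torsion-free unless $i\equiv\ell\pmod2$, by \cite{Pr}; see also \cite[Corollary 2.7]{PPS}. Thus (c) holds.

Assume (c). If $i=1$, apply Corollary~\ref{cycles} to a shortest odd cycle, which is induced. If $G$ has exactly one cycle, apply the corollary to that cycle, whose length is $v-b+1$. We may therefore assume that $i\ge2$ and that $G$ has more than one cycle.

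The graph $G$ can be built from any one of its blocks $B_0$ by attaching the other blocks one at a time. We have $v-b-1=\sum_B(|V(B)|-2)$. Put $\rho=\sum_{B\ne B_0}(|V(B)|-2)$. Lemma~\ref{blocks} gives
\[
\T(G)\supseteq\T(B_0)+\{0,1,\dots,\rho\}.
\]
If some $2$-connected block is not a cycle, take it as $B_0$. Then $i\in\T(G)$ by Proposition~\ref{twoconnected}(a).

Otherwise at least two blocks are cycles. Let $B_0$ be one of them, of length $\ell$, so that $\rho\ge1$. The set $\T(B_0)$ contains all positive terms of the sequence $\ell-2,\ell-4,\dots$, and one of these is $1$ or $2$. So $\T(G)$ contains every integer from $2$ to $\ell-2+\rho=v-b-1$.
\end{proof}

\begin{remark}\label{bipartite}
Let $G$ be bipartite. Then $H_1^{\A_2}(G)$ is torsion-free, by \cite[Theorem 3.1]{PPS} and the fact that torsion over $\A_2$ lies on the diagonal $i+j=v$ \cite{HPR}. For $m=3$, \cite[Theorem 4.1]{PPS} identifies the torsion of $H^{\A_3}_{1,2v-3}(G)$ with the torsion of $H^2(X;\Z)$. Here $X$ is obtained from $G$ by attaching a disk along each $4$-cycle and identifying all vertices.

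Take for $G$ the Hasse diagram of the nonempty faces of a connected $2$-dimensional simplicial complex $Y$. It is bipartite, and its $4$-cycles bound exactly the squares of the cubical subdivision of $Y$. The torsion in question is therefore that of $H_1(Y;\Z)$, which can be any finite abelian group. So the hypothesis on $i=1$ in Theorem~\ref{torsion} cannot be dropped.
\end{remark}

\begin{remark}
Theorem~\ref{torsion} locates the summands $\Z_m$ but does not count them. We do not know whether $H_i^{\A_m}(G)$ always has at least as many summands $\Z_m$ as $H_i^{\A_2}(G)$ has summands $\Z_2$. In the top degree of a $2$-connected graph both numbers equal $\beta(G)$, by Theorem~\ref{span}(b).
\end{remark}

\end{document}
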